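\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\ep}{\epsilon}
\newcommand{\End}{\mathop{{\mathcal E}\mathit{nd}}\nolimits}
\newcommand{\sHom}{\mathop{{\mathcal H}\mathit{om}}\nolimits}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\diag}{diag}

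\numberwithin{equation}{section}

\begin{document}
\title[Non-commutative integrability in two variables]{Non-commutative birational
maps in two variables: the classification of the integrable cases}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Every birational map of the plane has a non-commutative version, which acts on
pairs of $d\times d$ matrices. Kontsevich's rank two cluster recursions are examples.
We determine which of these systems are integrable. The answer depends only on the
degree growth of the commutative map. Bounded or linear growth leads to a linear
recursion, and quadratic growth to translations on generalized Jacobians. For
exponential growth there are at most $d-1$ independent conjugation-invariant
conserved quantities, and if the map preserves the commutator, then only functions
of the commutator are conserved.
\end{abstract}

\maketitle

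\section{Introduction}

Let $\FF$ be the free skew field over $\C$ on two generators $x,y$. For $a\in\Z$,
Kontsevich's map
\begin{equation}\label{Ta}
T_a:(x,y)\mapsto\big(xyx^{-1},\,(1+y^a)x^{-1}\big)
\end{equation}
leaves $C=xyx^{-1}y^{-1}$ unchanged. Di Francesco and Kedem \cite{DK} found that
$T_cT_b$ has a second conserved quantity when $b,c>0$ and $bc=4$. They used it to
reduce the evolution to a linear recursion, and deduced that the solutions are
positive Laurent polynomials. The Laurent property \cite{Us2,BR} and positivity
\cite{LS,Ru} have since been proved for all $b,c>0$, by methods which need no second
conserved quantity. These results do not decide when the evolution is integrable.

The natural setting for that question is the group $\cG$ generated by the invertible
affine substitutions in $x,y$ and the two involutions
\begin{equation}\label{IJ}
I:(x,y)\mapsto(x^{-1},y),\qquad J:(x,y)\mapsto(x^{-1},yx^{-1}).
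\end{equation}
This is the non-commutative Cremona group, studied by Usnich \cite{Us}. It contains
the maps $T_a$ and all automorphisms of the free group on $x,y$. When the variables
commute, an element $\phi\in\cG$ becomes a birational map $g$ of the plane, its
{\em commutative limit}, and every birational map of the plane arises in this way.
On $d\times d$ matrices, $\phi$ becomes a birational map of $\Mat_d^2$. It descends
to the quotient $\cM_d$ by simultaneous conjugation, which has dimension $d^2+1$.
A {\em conserved quantity} on either space is a rational function invariant under
$\phi$.

\begin{problem}
For which $\phi\in\cG$ are these dynamical systems integrable?
\end{problem}

For $d=1$ the answer is due to Gizatullin \cite{Gi} and Diller and Favre \cite{DF}.
It is expressed through the growth of $\deg g^n$, in agreement with the entropy
criterion of Bellon and Viallet \cite{BV}. For larger $d$, particular systems have
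been studied. Besides the cases in \cite{DK}, the map $T_{-1}$ has a Lax pair
\cite{Ko,WE,Ar}. Kontsevich describes $T_a$ with $a\geq3$ as non-integrable
\cite{Ko}, but we know of no proof that conserved quantities are absent for general
$d$. For hyperbolic automorphisms of the free group acting on $SL_2$ character
varieties, their absence follows from the work of Cantat and Loray \cite{CL}.

We solve the problem for all $\phi$ and all $d$ (Theorem \ref{main}). The degrees of
the iterates on $\cM_d$ grow like $\deg g^n$, and there are three possibilities.
\begin{itemize}
\item If the growth is bounded or linear, a change of variables reduces a power of
$\phi$ to a linear recursion.
\item If it is quadratic, there are $d(d+1)/2$ independent conserved quantities on
$\cM_d$, and a power of $\phi$ acts on their level sets by translations of
generalized Jacobians.
\item If it is exponential, there are at most $d-1$ independent conserved quantities
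on $\cM_d$. If moreover $\phi$ preserves $C$, every conserved quantity on $\Mat_d^2$
is a rational function of the entries of $C$, and the elements of $\FF$ fixed by
$\phi$ form the field $\C(C)$.
\end{itemize}
In particular, the second conserved quantity of \cite{DK} has no analogue for any
$bc>4$. Also, every pseudo-Anosov mapping class of the one-holed torus has Zariski
dense orbits on very general relative $GL_d$ character varieties.

For the first two cases we regard a pair of matrices as a vector bundle on the plane.
This is a concrete form of the derived category argument of \cite{Us}, and we combine
it with the spectral cover construction for elliptic surfaces \cite{FMW}.

The third case does not follow by restricting to commuting matrices, since these
make up only $2d$ of the $d^2+1$ dimensions. We expand a conserved quantity near the
commuting pairs in two ways, diagonalizing first one matrix and then the other.
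Exponential growth limits the poles of both expansions. A double residue of their
difference then forces the leading term to be a function of the commutator.

\section{Preliminaries}

\subsection{The commutative case}

Let $\cF=\C(s,t)$ be the field of rational functions in two commuting variables.
We use the following classification \cite{Gi,DF,Ca}; see also \cite{CD,Gr}.

\begin{thm}\label{types}
Let $g$ be a birational map of the plane. The sequence $\deg g^n$ is bounded, or
grows linearly, quadratically or exponentially.
\begin{enumerate}
\item[(a)] In the first two cases, a power of $g$ is birationally conjugate to a map
$$(s,t)\mapsto\Big(\mu(s),\ \frac{m_{11}(s)t+m_{12}(s)}{m_{21}(s)t+m_{22}(s)}\Big)$$
with $\mu\in PGL_2(\C)$ and $(m_{ij})\in GL_2(\C(s))$.
\item[(b)] In the third case, $g$ is birationally conjugate to $\pi\hat g\pi^{-1}$.
Here $\pi:S\to\PP^2$ is a birational morphism from a smooth projective surface with
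a relatively minimal genus one fibration $\rho:S\to\PP^1$, and $\hat g$ is an
automorphism of $S$, a power of which acts on each smooth fiber by a translation.
\item[(c)] In the fourth case, $g$ acts on the Picard--Manin space, whose
intersection form has signature $(1,\infty)$, by an isometry with two isotropic
eigenvectors, of eigenvalues $\lambda>1$ and $\lambda^{-1}$.
\end{enumerate}
\end{thm}

We regard $\cF^{\otimes d}$ as a ring of functions of $d$ points $p_1,\dots,p_d$ of
the plane, on which $g$ acts diagonally. It is obtained from a polynomial ring by
inverting the non-zero polynomials in each single $p_i$. Its units are therefore the
non-zero products $h_1(p_1)\cdots h_d(p_d)$. Exponential growth will be used only
through the next lemma.

\begin{lemma}\label{dyn}
Suppose that $\deg g^n$ grows exponentially, and let $k\geq1$.
\begin{enumerate}
\item[(a)] If $W\subset\cF$ is a finite-dimensional subspace and $W\circ g^k=uW$ for
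some $u\in\cF^*$, then $\dim W\leq1$. In particular, $g$ has no non-constant
conserved quantity.
\item[(b)] If $0\neq q\in\cF^{\otimes d}$ and $q\circ g^k=uq$ for a unit $u$, then
$q$ is a unit.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose $\dim W\geq2$. Choose a smooth model on which the rational map defined
by $W$ is a morphism, and pull back the hyperplane class. This gives a non-zero
vector of non-negative square in the Picard--Manin space. It is unchanged when $W$
is replaced by $uW$, so it is fixed by $g^k$. But a fixed vector is orthogonal to
both eigenvectors of Theorem \ref{types}(c), and their orthogonal complement is
negative definite. For the last assertion, apply this to the span of $1$ and a
conserved quantity.

(b) Write $u=u_1(p_1)\cdots u_d(p_d)$. Let $W_i\subset\cF$ be the smallest subspace
such that $q\in\cF^{\otimes(i-1)}\otimes W_i\otimes\cF^{\otimes(d-i)}$. Then
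$W_i\circ g^k=u_iW_i$. By (a) every $W_i$ is a line, so $q$ is a pure tensor.
\end{proof}

We also use the following theorem of Amerik and Campana \cite{AC}. For a dominant
rational self-map of an irreducible complex variety, the codimension of the Zariski
closure of a very general orbit equals the transcendence degree of the field of
conserved quantities. This number is the same for a birational map and for its
powers.

\subsection{The non-commutative Cremona group}\label{group}

Every element of $\FF$ is given by a rational expression which is defined at some
pair of complex matrices. Two such expressions give the same element if and only if
they agree at all pairs of matrices, of all sizes, where both are defined
\cite{Am,KV}.

The commutative limits of $J$ and of the affine maps generate $PGL_3(\C)$. Adding
$I$ gives the standard quadratic involution. By the Noether--Castelnuovo theorem,
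every birational map of the plane is the commutative limit of an element of $\cG$.

The composite $J\circ I$ is $(x,y)\mapsto(x,yx)$. Combining it with affine maps and
with $y\mapsto y^{-1}$ gives $(x,y)\mapsto(x,r(x)\,y\,r'(x))$ for all non-zero
rational functions $r,r'$. Hence $\cG$ contains the Riccati maps
\begin{equation}\label{ric}
(x,y)\mapsto\Big(\mu(x),\ \big(m_{11}(x)y+m_{12}(x)\big)
\big(m_{21}(x)y+m_{22}(x)\big)^{-1}\Big).
\end{equation}
It also contains $T_a$, which is the map $(x,y)\mapsto(xyx^{-1},x^{-1})$ followed by
$(x,y)\mapsto(x,y(1+x^a))$.

Call an expression {\em regular} if every subexpression which is inverted in it has
a non-zero commutative limit. Each $\phi\in\cG$ is given by regular expressions
$(u,v)$. Affine maps multiply $[x,y]=xy-yx$ by a scalar, while $I$ and $J$ send it
to $-x^{-1}[x,y]x^{-1}$ and $-x^{-1}[x,y]x^{-2}$. Consequently
\begin{equation}\label{comm}
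[u,v]=w\,[x,y]\,w',
\end{equation}
where $w,w'$ are regular expressions with non-zero commutative limits
$\alpha,\beta\in\cF^*$.

\subsection{Vector bundles and changes of variables}

Let $d\geq2$, and let $(s:t:z)$ be homogeneous coordinates on $\PP^2$. To a pair
$V=(X,Y)\in\Mat_d^2$ we attach the sheaf $\cE_V$ defined by
\begin{equation}\label{res}
0\longrightarrow\cO(-2)^d\xrightarrow{\ \binom{zX-s}{zY-t}\ }\cO(-1)^{2d}
\longrightarrow\cE_V\longrightarrow0.
\end{equation}
It fails to be locally free only at the eigenvalues of common eigenvectors of $X$
and $Y$. If $V$ is irreducible, $\cE_V$ is a vector bundle of rank $d$ with trivial
determinant. If $X,Y$ are diagonal, it is a direct sum of $d$ ideal sheaves of
points.

\begin{lemma}\label{ext}
Let $\pi:S\to\PP^2$ be a birational morphism from a smooth projective surface, and
let $V,V'$ be irreducible pairs. Then $\pi^*\cE_V\cong\pi^*\cE_{V'}$ if and only if
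$V$ and $V'$ are conjugate. The spaces $H^i(S,\End\pi^*\cE_V)$, $i=0,1,2$, have
dimensions $1$, $d^2+1$, $0$, and the Kodaira--Spencer map identifies $H^1$ with the
tangent space of $\cM_d$ at $V$.
\end{lemma}

\begin{proof}
Since $R\pi_*\cO_S=\cO_{\PP^2}$, we may assume $S=\PP^2$. By \eqref{res}, the groups
$\Ext^i(\cE_V,\cE_{V'})$ are computed by the two-term complex
$$\Mat_d\oplus\Mat_{2d}\longrightarrow\Mat_{2d\times d}\otimes\langle s,t,z\rangle,$$
$$(P,Q)\mapsto Q\binom{zX-s}{zY-t}-\binom{zX'-s}{zY'-t}P.$$
The coefficients of $s$ and $t$ together form the matrix $\diag(P,P)-Q$.
Eliminating $Q$ leaves the complex $\Mat_d\to\Mat_d^2$,
$P\mapsto(PX-X'P,\,PY-Y'P)$. Its kernel is the space of intertwiners. For $V=V'$ its
cokernel is the space of first-order deformations of $V$ modulo conjugation.
\end{proof}

Thus the conjugacy classes of irreducible pairs form an open subset of the moduli
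space of simple bundles on $S$.

\begin{lemma}\label{equiv}
Let $\phi\in\cG$ have commutative limit $g=\pi'\pi^{-1}$, where
$\pi,\pi':S\to\PP^2$ are birational morphisms from a smooth projective surface. For
general $V$,
$$\pi^*\cE_V\cong\pi'^*\cE_{\phi(V)}.$$
In particular, the action of $\phi$ on $\cM_d$ depends only on $g$.
\end{lemma}

\begin{proof}
The assertion does not depend on the choice of $S$, and it is compatible with
composition. So it suffices to check it on generators. It is clear for affine maps.
The commutative limit of $J$ exchanges $s$ and $z$, and
$$\binom{sX^{-1}-z}{sYX^{-1}-t}=
\begin{pmatrix}-X^{-1}&0\\-YX^{-1}&1\end{pmatrix}\binom{zX-s}{zY-t}.$$

For $I$, we use $\PP^1\times\PP^1$ with coordinates $(s_0:s_1),(t_0:t_1)$. Let
$\cE'_V$ be the cokernel of
$$\binom{s_0X-s_1}{t_0Y-t_1}:\ \cO(-1,-1)^d\longrightarrow
\cO(0,-1)^d\oplus\cO(-1,0)^d.$$
This is a bundle with trivial determinant, and exchanging $s_0$ with $s_1$ turns it
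into $\cE'_{I(V)}$. It remains to compare $\cE_V$ with $\cE'_V$. On the blow-up of
$\PP^2$ at $(0:1:0)$ and $(1:0:0)$ we have $(z,s)=e_1(s_0,s_1)$ and
$(z,t)=e_2(t_0,t_1)$, where $e_1,e_2$ are the equations of the exceptional curves.
Multiplication by $e_1e_2$ on the left terms and by $\diag(e_2,e_1)$ on the right
terms is a morphism between the two presentations. It induces a generically
invertible map from the pull-back of $\cE_V$ to that of $\cE'_V$. Both have trivial
determinant, so this map is an isomorphism.

The last assertion follows from Lemma \ref{ext}.
\end{proof}

That last assertion is also a consequence of Usnich's theorem \cite{Us}. The bundles
give in addition a bound on degrees. Below, the degree of a rational function is the
larger of the degrees of its numerator and denominator, in lowest terms.

\begin{prop}\label{deg}
Let $f$ be a conjugation-invariant rational function on $\Mat_d^2$. There is a
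constant $c_f$ such that, for every $\phi=(u,v)\in\cG$ with commutative limit $g$,
$$\deg(f\circ\phi)\leq c_f\deg g.$$
Conversely, $\deg g\leq\deg\tr u+\deg\tr v$.
\end{prop}

\begin{proof}
The second inequality follows by restriction to scalar matrices. For the first, we
may assume $d\geq2$. By \eqref{res}, $H^1(\cE_V(-1))=\C^d$ and
$$H^1(\cE_V(-2))=\{(\xi_s,\xi_t,\xi_z)\in(\C^d)^3:\ \xi_s=X\xi_z,\ \xi_t=Y\xi_z\}.$$
Multiplication by $s,t,z$ from the second space to the first is therefore given by
$X,Y,1$, and these three maps determine $V$ up to conjugation.

Let $\ell,\ell'$ be the pull-backs of a line under $\pi,\pi'$. By Lemma \ref{equiv},
$\phi(V)$ is determined in the same way by the spaces
$H^1(S,\pi^*\cE_V(-k\ell'))$, $k=1,2$. By the vanishing theorem for nef and big
divisors, these are the kernels of the maps
$$H^2(S,\cO(-2\ell-k\ell'))^d\longrightarrow H^2(S,\cO(-\ell-k\ell'))^{2d}.$$
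The entries of these maps have degree at most one in $X,Y$. Since
$\ell\cdot\ell'=\deg g$, Riemann--Roch shows that the source has dimension
$d(2k\deg g-1)$. The three multiplication maps between the sources do not depend on
$V$. By Cramer's rule, $\phi(V)$ is conjugate to a pair whose entries have degree at
most $c\deg g$, with $c$ depending only on $d$. Now substitute this pair in $f$,
which is a ratio of invariant polynomials.
\end{proof}

\section{The cases of polynomial growth}

\subsection{Bounded or linear growth: linear recursions}

\begin{thm}\label{linear}
Suppose that $\deg g^n$ is bounded or grows linearly. After conjugation in $\cG$, a
power of $\phi$ acts on every $\cM_d$ as a Riccati map \eqref{ric}. The iterates of
this map are $x_n=\mu^n(x)$ and $y_n=P_nQ_n^{-1}$, where
\begin{equation}\label{linrec}
\binom{P_{n+1}}{Q_{n+1}}=
\begin{pmatrix}m_{11}(x_n)&m_{12}(x_n)\\m_{21}(x_n)&m_{22}(x_n)\end{pmatrix}
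\binom{P_n}{Q_n},\qquad\binom{P_0}{Q_0}=\binom y1.
\end{equation}
There are at least $d^2-3d-2$ independent conserved quantities on $\cM_d$.
\end{thm}

\begin{proof}
The first assertion follows from Theorem \ref{types}(a) and Lemma \ref{equiv}, and
\eqref{linrec} follows by induction. The orbit of $(X,Y)$ consists of pairs of the
form \eqref{ric}, with $\mu\in PGL_2(\C)$ and a coefficient matrix in $GL_2(\C[X])$.
These depend on $3+4d$ parameters, and the central subgroup $\C[X]^*$ acts by
conjugation. So orbit closures in $\cM_d$ have dimension at most $3d+3$, and the
count follows from \cite{AC}.
\end{proof}

\subsection{Quadratic growth: spectral curves and conserved quantities}

By Lemma \ref{equiv}, after conjugating $\phi$ and passing to a power we may assume
that $g=\pi\hat g\pi^{-1}$ as in Theorem \ref{types}(b), and that $\hat g$ itself
acts by translations. Let $d\geq2$. We write $\cE=\pi^*\cE_V$, and $\End_0$ for
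traceless endomorphisms. Fibers of $\rho$ carry their scheme structure.

There are an integer $m\geq1$ and a curve $F_0\sim-K_S$ such that $mF_0$ is a fiber,
$\cO_{F_0}(F_0)$ has order $m$, and no other fiber is multiple
\cite[Section 2]{CD}. On $F_0$, and on any non-multiple fiber, a non-trivial line
bundle of degree zero on each component has no sections, by Ramanujam's lemma
\cite[II.12]{BHPV}. Hence, for every fiber $F$, a general element of $\Pic^0(F)$ has
no sections. For $F=mF_0$ this follows by filtering by powers of the ideal of $F_0$.

\begin{lemma}\label{regular}
For general $V$ the following hold.
\begin{enumerate}
\item[(a)] $H^0\big(F_0,\End\cE\otimes\cO_{F_0}(jF_0)\big)=0$ for $0<j<m$.
\item[(b)] On a general fiber, $\cE$ is a sum of $d$ distinct line bundles of degree
zero.
\item[(c)] $h^0(F,\End\cE|_F)=d$ for every fiber $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given a fiber, a general diagonal pair $V_0$ gives a sheaf which is a trivial bundle
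near that fiber. Thus (a) holds for $V_0$, and by semicontinuity it holds on a dense
open set $U$ of irreducible pairs.

Let $V\in U$ and let $F$ be any fiber. By Serre duality, (a) and Lemma \ref{ext},
$$H^2(S,\End_0\cE(-F))^*=H^0\big(S,\End_0\cE((m-1)F_0)\big)=H^0(S,\End_0\cE)=0.$$
So $H^1(S,\End_0\cE)\to H^1(F,\End_0\cE|_F)$ is surjective. The restrictions to $F$
therefore form a family of bundles with trivial determinant which is versal at every
point of $U$.

Suppose first that $F$ is smooth. By versality, a given bundle with $h^0(\End)=e$
occurs in $U$ in codimension at least $h^1(\End_0)=e-1$. By Atiyah's classification
\cite{At}, the bundles with trivial determinant and $r$ indecomposable summands form
countably many families of dimension $r-1$. Those with $h^0(\End)=e$ thus occur in
codimension at least $e-r$.

If $e=r$, the summands are simple and there are no maps between them. By
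Riemann--Roch they all have slope zero, so they are distinct line bundles. Being
such a sum is an open condition, and (b) follows.

If $e>d$ and $e-r\leq1$, then $r=d$ and $e=d+1$. This is impossible. Indeed, for a
sum of $d$ line bundles of total degree zero with $e>d$, either two summands are
isomorphic or two degrees differ by at least two, and in both cases $e\geq d+2$.
Hence the locus $e>d$ has codimension at least two in $U$.

Now suppose that $F$ is singular. Since $F$ is a curve, the trivial bundle on $F$
has a versal deformation with trivial determinant over a smooth base $B$, which we
take to be a ball. The trivial bundle deforms to a sum of general elements of
$\Pic^0(F)$ with trivial product. So $e\leq d$ on a dense subset of $B$. For $V\in U$
close to $V_0$, the bundle $\cE|_F$ occurs in the family over $B$. By versality at
$V$, we have $e\leq d$ at some point of $U$, and hence on a dense open subset.

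The locus $e>d$ in $U\times\PP^1$ therefore has dimension less than $\dim U$, and it
does not dominate $U$. The inequality $e\geq d$ follows from (b) by semicontinuity.
\end{proof}

\begin{thm}\label{quadratic}
Suppose that $\deg g^n$ grows quadratically. For every $d\geq1$ there is a rational
map on $\cM_d$, invariant under a power of $\phi$, whose image has dimension
$d(d+1)/2$. Each component of its general fiber is birational to $\Pic^0(\Sigma)$,
for a reduced connected projective curve $\Sigma$ of arithmetic genus $d(d-1)/2+1$.
A power of $\phi$ acts on these components by translations.
\end{thm}

\begin{proof}
For $d=1$ this is Theorem \ref{types}(b). Let $d\geq2$ and let $V$ be general. By
Lemma \ref{regular}(c), the sheaves $\cA=\rho_*\End\cE$ and $R^1\rho_*\End\cE$ are
locally free of rank $d$. By (b), $\cA$ is a commutative reduced algebra. Put
$\Sigma=\operatorname{Spec}\cA$. This curve is connected, because $h^0(\cA)=1$.

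The relative dualizing sheaf is $\rho^*\cO(1)\otimes\cO((m-1)F_0)$. By Lemma
\ref{regular}(a), twisting $\End\cE$ by $(m-1)F_0$ does not change its direct image.
Relative duality therefore gives $R^1\rho_*\End\cE=\cA^\vee(-1)$, and
$$-d^2=\chi(\End\cE)=\chi(\cA)-\chi(\cA^\vee(-1))=2\deg\cA+d.$$
Thus $\chi(\cA)=-d(d-1)/2$, and $\Sigma$ has arithmetic genus
$h^1(\cA)=d(d-1)/2+1$.

The $d$ line bundles of Lemma \ref{regular}(b) trace out a curve in a projective
model of the Jacobian fibration of $\rho$. Sending $V$ to this curve defines a
rational map $\sigma$ from $\cM_d$ to a Hilbert scheme. By Lemma \ref{equiv},
$\phi^{-1}$ acts on bundles by $\hat g^*$. Translations preserve line bundles of
degree zero, so $\sigma$ is invariant.

Along a fiber of $\sigma$, the restriction of $\cE$ to a general fiber of $\rho$ is
constant. The Kodaira--Spencer class of a vector tangent to the fiber of $\sigma$
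thus gives a generically zero section of the locally free sheaf $R^1\rho_*\End\cE$.
By the Leray sequence, that class lies in $H^1(\cA)$. So the general fiber of
$\sigma$ has dimension at most $h^1(\cA)$.

Conversely, regard $\cL\in\Pic^0(\Sigma)$ as an invertible $\cA$-module, and put
$$\cE_\cL=\rho^*\cL\otimes_{\rho^*\cA}\cE.$$
This bundle is isomorphic to $\cE$ locally over $\PP^1$, and it determines
$\cL=\rho_*\sHom(\cE,\cE_\cL)$. By Lemma \ref{ext}, for general $\cL$ it comes from
an irreducible pair. We obtain an injective rational map from $\Pic^0(\Sigma)$ to
the fiber of $\sigma$. By the dimension bound, it is birational onto the component
through $V$. The image of $\sigma$ therefore has dimension
$d^2+1-h^1(\cA)=d(d+1)/2$.

Replace $\hat g$ by a power which preserves each component of the general fiber.
Then $\hat g^*\cE_{\cL_1}\cong\cE_{\cL_2}$ for some $\cL_1,\cL_2\in\Pic^0(\Sigma)$.
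This isomorphism is $\cA$-linear. Indeed, on a general fiber of $\rho$, the
character by which $\cA$ acts on a summand is determined by the isomorphism class of
that summand, which $\hat g^*$ preserves. Twisting gives
$\hat g^*\cE_\cL\cong\cE_{\cL\otimes\cL_2\otimes\cL_1^{-1}}$ for all $\cL$, which is
a translation.
\end{proof}

\section{The case of exponential growth}

Until Section \ref{final}, we assume that $\deg g^n$ grows exponentially. For $d=1$
all conserved quantities are constant by Lemma \ref{dyn}(a), so we take $d\geq2$.

\subsection{Two expansions near commuting pairs}

Let $\mathfrak z\subset\Mat_d$ be the space of matrices with zero diagonal, and let
$$N=(\C^2)^d\times GL_d\times\mathfrak z.$$
We write its points as $(p,\gamma,A)$, with $p=(p_1,\dots,p_d)$ and $p_i=(s_i,t_i)$.
Put $\mathbf s=\diag(s_i)$ and $\mathbf t=\diag(t_i)$, and let $E_{ij}$ be the
matrix units. Diagonalizing $X$, respectively $Y$, shows that the following rational
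maps from $N$ to $\Mat_d^2$ are dominant:
\begin{align*}
\Psi^x(p,\gamma,A)&=\gamma\Big(\mathbf s,\ \ \mathbf t+
\sum_{i\neq j}\frac{A_{ij}}{s_i-s_j}E_{ij}\Big)\gamma^{-1},\\
\Psi^y(p,\gamma,A)&=\gamma\Big(\mathbf s-
\sum_{i\neq j}\frac{A_{ij}}{t_i-t_j}E_{ij},\ \ \mathbf t\Big)\gamma^{-1}.
\end{align*}
In both cases $[X,Y]=\gamma A\gamma^{-1}$. Let $\Psi^x_\ep,\Psi^y_\ep$ be the maps
obtained by replacing $A$ with $\ep A$. We say that a rational function $f$ on
$\Mat_d^2$ has {\em order zero} if
$$f\circ\Psi^x_\ep=f_0+\ep f_1^x+O(\ep^2),\qquad f_0\neq0.$$
The coefficients lie in $\C(N)$, and $f_0$ is homogeneous of degree zero in $A$.

We need a substitution rule for this expansion. Let $R\subset\C(N)$ be a subalgebra.
Let $(X,Y)$ be a pair over $R[[\ep]]$ with constant term
$\gamma'(\mathbf s',\mathbf t')\gamma'^{-1}$, where $\gamma'\in GL_d(R)$, the
matrices $\mathbf s',\mathbf t'$ are diagonal, and the differences $s'_i-s'_j$ for
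$i\neq j$ are units of $R$. Diagonalizing $X$ order by order gives
$$(X,Y)=\Psi^x_\ep(\zeta_0+\ep\zeta_1+\cdots),$$
where all the $\zeta_k$ have coordinates in $R$. Here $\zeta_0=(p',\gamma',A')$, and
$A'$ is determined by $[X,Y]=\ep\gamma'A'\gamma'^{-1}+O(\ep^2)$. If $\zeta_0$ is
dominant as a rational self-map of $N$, Taylor's formula gives
\begin{equation}\label{taylor}
f(X,Y)=f_0(\zeta_0)+\ep\big(f_1^x(\zeta_0)+df_0(\zeta_0)\cdot\zeta_1\big)+O(\ep^2).
\end{equation}
The same rule holds for $\Psi^y$ when the differences $t'_i-t'_j$ are units.

For a polynomial $H$ on $\Mat_d$, define $\nabla H$ by $dH=\tr(\nabla H\,dA)$. Let
$D_H$ be the vector field
\begin{equation}\label{ham}
\dot\gamma=\gamma\,\nabla H,\qquad\dot A=[A,\nabla H]
\end{equation}
on $GL_d\times\Mat_d$. It preserves $\gamma A\gamma^{-1}$. It is the Hamiltonian
field of $H$ on the cotangent bundle of $GL_d$, so $[D_H,D_{H'}]$ equals
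$D_{\{H,H'\}}$ up to sign, where $\{H,H'\}=\tr(A[\nabla H,\nabla H'])$. If $H$ is
invariant under conjugation by diagonal matrices, then $D_H$ is tangent to
$GL_d\times\mathfrak z$, and we regard it as a field on $N$ with $\dot p=0$.

Write $D_{ij}$ for the field of $H_{ij}=A_{ij}A_{ji}$, whose gradient is
$A_{ij}E_{ij}+A_{ji}E_{ji}$. These Hamiltonians are the classical limits of the
residues of the Casimir connection \cite{MT}.

\begin{lemma}\label{transition}
If $f$ has order zero, then $f\circ\Psi^y_\ep=f_0+\ep f_1^y+O(\ep^2)$ with the same
$f_0$, and
\begin{equation}\label{cocycle}
f_1^y-f_1^x=\sum_{i<j}\frac{D_{ij}f_0}{(s_i-s_j)(t_i-t_j)}.
\end{equation}
\end{lemma}

\begin{proof}
Put
$$\xi=\sum_{i\neq j}\frac{A_{ij}}{(s_i-s_j)(t_i-t_j)}E_{ij}.$$
The first matrix of $\Psi^y_\ep$ is
$\gamma(\mathbf s+\ep[\xi,\mathbf s])\gamma^{-1}$. It is diagonal in a frame
$\gamma(1+\ep\xi+O(\ep^2))$. In this frame the diagonal entries of the two matrices
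are $s_i+O(\ep^2)$ and $t_i+O(\ep^2)$, and their commutator is
$\ep(A+\ep[A,\xi]+O(\ep^2))$. So \eqref{taylor} applies with $\zeta_0$ the identity
and $\zeta_1=(0,\gamma\xi,[A,\xi])$. Comparison with \eqref{ham} gives
\eqref{cocycle}.
\end{proof}

\subsection{Conserved quantities and their poles}

Since $\phi$ is given by regular expressions, $\phi\circ\Psi^x_\ep$ and
$\phi\circ\Psi^y_\ep$ are power series in $\ep$. By \eqref{comm}, the map $\zeta_0$
attached to either of them is
\begin{equation}\label{tau}
\tau(p,\gamma,A)=\Big(\big(g(p_i)\big),\ \gamma,\
\big(\alpha(p_i)A_{ij}\beta(p_j)\big)\Big).
\end{equation}
This is a birational map of $N$.

Call a prime divisor $Z\subset N$ {\em horizontal} if each projection
$p_i:Z\to\C^2$ is dominant. Both $\tau$ and $\tau^{-1}$ are local isomorphisms at the
generic point of such a divisor, so $\tau$ permutes the horizontal divisors. Let
$$\Delta=\{p_1=\dots=p_d\}\subset N.$$
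Every prime divisor containing $\Delta$ is horizontal.

\begin{lemma}\label{periodic}
A horizontal divisor which is periodic under $\tau$ does not contain $\Delta$.
\end{lemma}

\begin{proof}
The irreducible equation $Q$ of the divisor is a prime element of the polynomial ring
$\cF^{\otimes d}[\gamma_{ij},A_{ij}]$. The map $\tau$ acts on this ring by an
automorphism which multiplies each monomial in $\gamma,A$ by a unit of
$\cF^{\otimes d}$. Periodicity means that $Q\circ\tau^k$ is a unit multiple of $Q$
for some $k\geq1$. Hence every non-zero coefficient of $Q$ satisfies the hypothesis
of Lemma \ref{dyn}(b). It is thus a non-zero product $h_1(p_1)\cdots h_d(p_d)$, which
remains non-zero when the $p_i$ are set equal.
\end{proof}

\begin{lemma}\label{key}
Let $f$ be a conserved quantity of order zero. Then $f_0$ is regular and non-zero at
the generic point of $\Delta$. Its restriction $\bar f=f_0|_\Delta$ depends only on
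$(\gamma,A)$, and $D_{ij}\bar f=0$ for all $i\neq j$.
\end{lemma}

\begin{proof}
The constant term of \eqref{taylor} and the equation $f\circ\phi=f$ give
$f_0\circ\tau=f_0$. The finitely many horizontal zeros and poles of $f_0$ are
therefore periodic, and the first assertion follows from Lemma \ref{periodic}. On
$\Delta$, the map \eqref{tau} multiplies $A$ by a scalar. By homogeneity,
$\bar f(g(p_1),\gamma,A)=\bar f(p_1,\gamma,A)$. So $\bar f$ does not depend on $p_1$,
by Lemma \ref{dyn}(a).

We next locate the poles of $f_1^x$ and $f_1^y$. The map $\Psi^x$ is regular away
from the divisors $s_i=s_j$, and $\Psi^y$ is regular away from the divisors
$t_i=t_j$. So at least one of them is regular along any given prime divisor. Let
$\Pi$ be the finite set of horizontal divisors $Z$ with the following properties:
$f_0$ has no pole along $Z$, and for some $\kappa\in\{x,y\}$ the map $\Psi^\kappa$ is
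regular along $Z$ while $f_1^\kappa$ has a pole there. We claim that
$\tau(\Pi)\subset\Pi$.

Take $Z$ and $\kappa$ as above, and let $R$ be the local ring of $N$ along $Z$. The
pair $\phi\circ\Psi^\kappa_\ep$ has entries in $R[[\ep]]$. Indeed, each matrix which
has to be inverted has constant term $\gamma\diag(h(p_i))\gamma^{-1}$ with
$h\in\cF^*$, and $h(p_i)$ is a unit of $R$ because $Z$ is horizontal. Choose
$\kappa'\in\{x,y\}$ such that $\Psi^{\kappa'}$ is regular along $\tau(Z)$. The
substitution rule for $\Psi^{\kappa'}$ then applies over $R$, and gives
$$f_1^\kappa=f_1^{\kappa'}\circ\tau+(df_0\circ\tau)\cdot\zeta_1,$$
where $\zeta_1$ has coordinates in $R$. The invariant function $f_0$ has no pole
along $\tau(Z)$, so the last term lies in $R$. Hence $f_1^{\kappa'}$ has a pole along
$\tau(Z)$, which proves the claim.

It follows that all members of $\Pi$ are periodic, so none contains $\Delta$. Fix
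$i<j$, and let $R_{ij}$ be the local ring of $N$ at the generic point of
$\{p_i=p_j\}$. It is regular of dimension two, with parameters $s_i-s_j$ and
$t_i-t_j$. The differences for other pairs of indices are units in it. A divisor
which contains $\{p_i=p_j\}$ contains $\Delta$, so it is neither a pole of $f_0$ nor
a member of $\Pi$. Therefore
$$f_0\in R_{ij},\qquad f_1^x\in R_{ij}[(s_i-s_j)^{-1}],\qquad
f_1^y\in R_{ij}[(t_i-t_j)^{-1}].$$
Expand \eqref{cocycle} in the two parameters, and take the coefficient of
$(s_i-s_j)^{-1}(t_i-t_j)^{-1}$. On the left it is zero. On the right it is the
restriction of $D_{ij}f_0$ to $\{p_i=p_j\}$. Thus $D_{ij}f_0$ vanishes on $\Delta$.
Since $D_{ij}$ is tangent to $\Delta$, we obtain $D_{ij}\bar f=0$.
\end{proof}

\begin{thm}\label{bound}
There are at most $d^2-1$ algebraically independent conserved quantities on
$\Mat_d^2$, and at most $d-1$ on $\cM_d$.
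\end{thm}

\begin{proof}
Let $L$ be the field of conserved quantities on one of the two spaces, embedded in
$\C(N)$ by $\Psi^x$. The order of vanishing along $A=0$ is a valuation of $\C(N)$
whose residue field has transcendence degree $\dim N-1$. Let $\bar L$ be the residue
field of its restriction to $L$. The transcendence degree of a residue extension is
at most that of the field extension, so
\begin{equation}\label{abh}
\trdeg L\leq\trdeg\bar L+1.
\end{equation}
The non-zero elements of $\bar L$ are the leading terms $f_0$ of the elements of $L$
of order zero. By Lemma \ref{key}, restriction to $\Delta$ embeds $\bar L$ in the
field of functions on $GL_d\times\mathfrak z$.

Each restriction $\bar f$ is killed by the fields $D_H$ for the following functions
$H$:
\begin{gather*}
A_{ii}\quad(1\leq i\leq d),\qquad H_{ij}\quad(1\leq i<j\leq d),\\
\Theta_{ij}=\{H_{1i},H_{ij}\}=A_{1i}A_{ij}A_{j1}-A_{1j}A_{ji}A_{i1}
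\quad(1<i<j\leq d).
\end{gather*}
For $A_{ii}$, this holds because $\Psi^x$ is unchanged under
$(\gamma,A)\mapsto(\gamma\delta,\delta^{-1}A\delta)$ with $\delta$ diagonal. For the
others it follows from Lemma \ref{key}.

The gradients of these functions are independent at a general point of
$\mathfrak z$. Indeed, for $1<i<j$, only $H_{ij}$ and $\Theta_{ij}$ involve the
variables $A_{ij},A_{ji}$, and their Jacobian with respect to these variables is
$$-(A_{1i}A_{ij}A_{j1}+A_{1j}A_{ji}A_{i1})\neq0.$$
The remaining functions $A_{ii}$ and $H_{1i}$ involve disjoint sets of variables. By
\eqref{ham}, we obtain
$$d+\binom d2+\binom{d-1}2=d^2-d+1$$
independent vector fields, all tangent to the fibers of
$(\gamma,A)\mapsto\gamma A\gamma^{-1}$. Every traceless matrix is conjugate to one
with zero diagonal, so this map is onto $\mathfrak{sl}_d$. Its general fibers have
dimension $(2d^2-d)-(d^2-1)=d^2-d+1$, and our fields span their tangent spaces.

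Thus $\bar f$ is locally a function of $\gamma A\gamma^{-1}$, homogeneous of degree
zero. This gives $\trdeg\bar L\leq\dim\PP(\mathfrak{sl}_d)=d^2-2$. If $f$ is
invariant under conjugation, then so is $\bar f$. General adjoint orbits have
codimension $d-2$ in $\PP(\mathfrak{sl}_d)$, so in this case
$\trdeg\bar L\leq d-2$. Both bounds now follow from \eqref{abh}.
\end{proof}

\subsection{Maps which preserve the commutator}

When $\phi$ preserves $C$, the bounds are attained, and we can find all conserved
quantities.

\begin{lemma}\label{pure}
Let $L_C\subset\C(\Mat_d^2)$ be the subfield generated by the entries of
$C=XYX^{-1}Y^{-1}$. It has transcendence degree $d^2-1$, and $\C(\Mat_d^2)$ is a
purely transcendental extension of it.
\end{lemma}

\begin{proof}
Since $\det C=1$, we have $\trdeg L_C\leq d^2-1$. It therefore suffices to generate
$\C(\Mat_d^2)$ over $L_C$ by $d^2+1$ elements.

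The matrix $X$ satisfies the linear equation $XY=CYX$, whose solution space has
dimension $d$. So $d$ elements suffice once $C$ and $Y$ are given.

The equation $\det(z-Y)=\det(z-CY)$, with $z$ an indeterminate, is an affine linear
system for the last column of $Y$. Its coefficients depend only on $C$ and the other
columns. Let $\eta=(0,\dots,0,1)$. Up to the factor $-\det(z-Y)$, the linear part of
the system is the row
$$\eta\big((z-Y)^{-1}-(z-CY)^{-1}C\big)
=\sum_{k\geq1}z^{-k}\,\eta\big(Y^k-XY^kX^{-1}\big)Y^{-1}.$$
The rows $\eta(Y^k-XY^kX^{-1})$, $1\leq k\leq d-1$, are generically independent. To
see this, specialize $Y$ to a nilpotent matrix for which $\eta$ is cyclic, and choose
$X$ with $\eta XY=0$. So the system determines $d-1$ entries of $Y$ rationally in
terms of $C$ and the other $d^2-d+1$ entries. This gives $d^2+1$ generators in all.
\end{proof}

\begin{thm}\label{onlyC}
Suppose that $\phi$ preserves $C$.
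\begin{enumerate}
\item[(a)] Every conserved quantity on $\Mat_d^2$ is a rational function of the
entries of $C$. The orbit of a very general pair is Zariski dense in the variety of
pairs with the same value of $C$.
\item[(b)] The elements of $\FF$ fixed by $\phi$ are the elements of $\C(C)$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) By Theorem \ref{bound}, the field of conserved quantities is algebraic over
$L_C$. By Lemma \ref{pure}, it equals $L_C$, and the general fiber of
$C:GL_d^2\to SL_d$ is irreducible. Density follows from \cite{AC}.

(b) Let $h\in\FF$ be fixed, and choose an expression for it. In each size where this
expression is defined, (a) shows that $h$ is a rational function of the entries of
$C$. That function is equivariant under conjugation, so it is diagonal when $C$ is a
general diagonal matrix. In particular $hC=Ch$ wherever $h$ is defined.

Fix such a size $d\geq2$. Let $V=(X,Y)$ and $V'=(X',Y')$ be irreducible,
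non-conjugate pairs of invertible matrices in the domain of $h$. Suppose that $C(V)$
and $C(V')$ have simple spectra and a common eigenvalue. Let $\eta$ be a left
eigenvector of $C(V)$, and $\xi$ a right eigenvector of $C(V')$, for this eigenvalue.
They are also eigenvectors of $h(V)$ and $h(V')$, with eigenvalues $\theta,\theta'$,
say.

Consider the block upper triangular pairs with diagonal blocks $V,V'$. They lie in
the domain of $h$. The corner block $B$ of $C$ depends linearly on the two corner
blocks of the pair. If $\tr(WB)$ vanishes identically, then expanding $B$ shows that
$P=X'^{-1}Y'^{-1}WXY$ satisfies $PX=X'P$ and $PY=Y'P$, so $W=0$. Hence $B$ takes all
values. The corner block of $hC=Ch$ gives $(\theta-\theta')\,\eta B\xi=0$, and
therefore $\theta=\theta'$.

The eigenvalue of $h$ on an eigenline of $C$ is a rational function of the
eigenvalues of $C$. We have just shown that it depends only on the eigenvalue which
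belongs to that line. So $h=r_d(C)$ in size $d$, for a rational function $r_d$ of one
variable. Evaluation on direct sums gives $r_d=r_{dd'}=r_{d'}$ for any two such
sizes. Hence $h\in\C(C)$.
\end{proof}

\subsection{Main theorem and the rank two recursions}\label{final}

We now collect the three cases.

\begin{thm}\label{main}
Let $\phi\in\cG$ have commutative limit $g$, and let $d\geq1$. The degrees of the
iterates of $\phi$ on $\cM_d$ grow like $\deg g^n$, in the sense of Proposition
\ref{deg}. Exactly one of the following cases occurs.
\begin{enumerate}
\item[(i)] The growth is bounded or linear. After conjugation in $\cG$, a power of
$\phi$ is solved on $\cM_d$ by the linear recursion \eqref{linrec}.
\item[(ii)] The growth is quadratic. There are $d(d+1)/2$ independent conserved
quantities on $\cM_d$. The components of their general level sets are birational to
generalized Jacobians of dimension $d(d-1)/2+1$, on which a power of $\phi$ acts by
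translations.
\item[(iii)] The growth is exponential. There are at most $d-1$ independent
conserved quantities on $\cM_d$, and at most $d^2-1$ on $\Mat_d^2$. If $\phi$
preserves $C$, they are all rational functions of the entries of $C$, and the fixed
subfield of $\FF$ is $\C(C)$.
\end{enumerate}
\end{thm}

\begin{proof}
The cases are those of Theorem \ref{types}. Apply Proposition \ref{deg} to the powers
of $\phi$, and use Theorems \ref{linear}, \ref{quadratic}, \ref{bound} and
\ref{onlyC}. In case (ii), a function conserved by a power of $\phi$ is algebraic
over the symmetric functions of its finitely many translates. Since $\hat g$ preserves
the fibration, the translates of a function of the spectral curve are again functions
of that curve. So the conserved quantities may be chosen invariant under $\phi$
itself.
\end{proof}

\begin{cor}
Let $b,c$ be positive integers with $bc>4$. The only elements of $\FF$ fixed by
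$T_cT_b$ are the rational functions of $C$. For every $d$, the orbit of a very
general pair of $d\times d$ matrices is Zariski dense among the pairs with the same
value of $C$.
\end{cor}

\begin{proof}
The iterates of the commutative limit are given by the cluster variables of type
$(b,c)$. Their denominator vectors are real roots of the corresponding rank two root
system \cite[Theorem 6.1]{FZ}, and these grow exponentially for $bc>4$. Now apply
Theorem \ref{onlyC}.
\end{proof}

\begin{cor}
Let a pseudo-Anosov mapping class of the one-holed torus act on its $GL_d(\C)$
character variety. Every invariant rational function is a function of the
characteristic polynomial of the boundary monodromy, and a very general orbit is
Zariski dense in its relative character variety.
\end{cor}

\begin{proof}
The mapping class is an automorphism of the free group on $x,y$ which fixes $C$. It
is a product of Nielsen transformations, so it lies in $\cG$ by Section \ref{group}.
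Its commutative limit is the monomial map of a hyperbolic matrix in $SL_2(\Z)$, whose
degrees grow exponentially. Theorem \ref{onlyC} applies.
\end{proof}

\end{document}
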